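\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Bas}{\mathcal{B}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ht}{ht}
\newcommand{\DBZ}[5]{\mathrm{Z}\left(\begin{matrix}#1\\#2\end{matrix},\begin{matrix}#3\\#4\end{matrix};#5\right)}

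\title{On a Generalized Motohashi Formula and Tate's Thesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wu's adelic form of Kwan's spectral reciprocity formula, valid for every smooth vector in a cuspidal representation of $\GL_3$ over a number field. The Fourier coefficient of the cusp form along one root subgroup is a theta series, and its Schwartz--Bruhat function decays rapidly along a torus. This turns the double zeta integral into a Tate integral. The dual moment and both residues then come from averaging M\"untz's formula over the torus. No Godement sections, contour shifts or continuation in an auxiliary parameter are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Kwan's Formula and Its Adelic Versions}

A \emph{spectral reciprocity formula} is an exact identity between weighted moments of two families of $L$-functions. The oldest one, due to Motohashi \cite{Mo93}, connects the fourth moment of the Riemann zeta function with the cubic moment of modular $L$-functions. The cube $L(s,\pi)^3$ is the Rankin--Selberg convolution of $\pi$ with an Eisenstein series on $\GL_3$. If that series is replaced by a cuspidal representation $\Pi$, one is led to an identity of the shape
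$$ \sum_{\pi} h(\pi)\, L(\tfrac12,\Pi\times\widetilde\pi) = \int \widetilde h(\chi)\, L(\tfrac12,\Pi\times\chi)\,L(\tfrac12,\chi^{-1}) \ud\chi + (\text{residues}). $$

Kwan \cite{Kw24} proved such an identity for Maass forms on $\mathrm{SL}_3(\mathbb{Z})$ by computing one period in two ways. Humphries--Khan \cite{HK22} obtained it independently by a different method. Wu \cite{Wu23} extended Kwan's argument to number fields and to arbitrary smooth vectors. The main obstacle there is the analytic theory of a \emph{double zeta integral}. Wu treats it place by place, using the Langlands classification and a new integral representation of Whittaker functions. He then proves the formula for a large value of an auxiliary parameter and returns to the center by shifting contours.

Yang \cite{Ya25} has since derived the formula, Eisenstein data included, from a partial Fourier expansion. His argument, outlined in \cite[\S 1.3]{Ya25}, also separates the zero frequency, expands the rest over $\GL_1$, and concludes by meromorphic continuation. In the cuspidal case we show that one can work on the critical line from the start, with no local analysis of the double zeta integral.

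\subsection{Main Result}

Let $\F$ be a number field with adele ring $\A$, and put $C=\F^\times\backslash\A^\times$. Let $\X$ be the group of characters of $C$ trivial on a fixed section $\R_+$ of the adelic norm, and let $\zeta_\F^*$ be the residue at $1$ of the Dedekind zeta function. Fix $\omega\in\X$ and a cuspidal representation $\Pi$ of $\GL_3(\A)$ with central character $\omega_\Pi\in\X$. Write $V=V_\Pi^\infty$ for its smooth vectors, $W_F$ for the Whittaker function of $F\in V$ with respect to Tate's character $\psi$ of $\F\backslash\A$, and
$$ \eta:=(\omega\omega_\Pi)^{-1}. $$
Kwan's period and Wu's double zeta integral are, for $\chi_1,\chi_2\in\X$,
\begin{align}
\Theta(s_0,F)&:=\int_C\int_{\F\backslash\A}F\begin{pmatrix}t&&\\&1&z\\&&1\end{pmatrix}\psi(-z)\,\eta(t)|t|^{s_0}\ud z\ud^\times t,\qquad \Theta(F):=\Theta(0,F), \label{eq:Theta}\\
\DBZ{s_1}{s_2}{\chi_1}{\chi_2}{W_F}&:=\int_{(\A^\times)^2}W_F\begin{pmatrix}t&&\\x&1&\\&&1\end{pmatrix}\chi_1(t)|t|^{s_1-1}\chi_2(x)|x|^{s_2}\ud^\times t\ud^\times x. \label{eq:Z}
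\end{align}
We say that an integral \emph{represents} an $L$-function if the following two conditions hold.
\begin{itemize}
\item It continues meromorphically, and its quotient by the completed $L$-function is entire.
\item For decomposable data this quotient, unless identically zero, is the product of the corresponding local quotients. These are entire and almost all equal to $1$.
\end{itemize}

\begin{theorem}[{Wu \cite[Theorem 1.1]{Wu23}}]\label{thm:main}
The functional $\Theta$ is continuous on $V$ and has the two absolutely convergent expansions
\begin{align*}
\Theta(F)&=\frac1{\zeta_\F^*}\sum_{\chi\in\X}\int_\R\DBZ{1/2+i\tau}{1/2-i\tau}{\chi}{\eta\chi^{-1}}{W_F}\frac{\ud\tau}{2\pi}
+\frac1{\zeta_\F^*}\Bigl(\Res_{s=\frac12}-\Res_{s=-\frac12}\Bigr)\DBZ{1/2+s}{1/2-s}{\eta}{\one}{W_F},\\
\Theta(F)&=\sum_{\substack{\pi\text{ cuspidal on }\GL_2\\ \omega_\pi=\omega^{-1}}}\Theta(F\mid\pi)+\sum_{\chi\in\X}\int_\R\Theta\bigl(F\mid\pi_{i\tau}(\chi,\omega^{-1}\chi^{-1})\bigr)\frac{\ud\tau}{4\pi}.
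\end{align*}
The integral \eqref{eq:Z} represents $L(s_1,\Pi\times\chi_1)L(s_2,\chi_2)$. The term $\Theta(F\mid\pi)=\Theta(0,F\mid\pi)$ is the series \eqref{eq:Thetapi} of central values of integrals representing $L(s,\Pi\times\widetilde\pi)$. For $\pi=\pi_{i\tau}(\chi,\omega^{-1}\chi^{-1})$ this $L$-function is $L(s-i\tau,\Pi\times\chi^{-1})L(s+i\tau,\Pi\times\omega\chi)$.
\end{theorem}

We prove the version with $|\Re s_0|<1/2$, which is \cite[Theorem 5.1]{Wu23}, as Theorem \ref{thm:full}. The idea is as follows. The root subgroups in positions $(2,1)$, $(1,3)$ and $(2,3)$ form a Heisenberg group, and the inner integral in \eqref{eq:Theta} is a Fourier coefficient along its center. That integral is therefore a theta series
$$ \sum_{\beta\in\F}\Phi_t(\beta t). $$
The commutation relation shows that $\Phi_t$ is a Schwartz--Bruhat function on $\A$, and that it decays rapidly in the Schwartz topology as $|t|\to0$ or $\infty$. For each fixed $t$, Tate's thesis writes the theta series as an integral over the critical line plus two polar terms. Integrating over $t$ gives the first expansion.

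\begin{remark}
Here is what is borrowed. The period \eqref{eq:Theta}, the Fourier expansion \eqref{eq:theta} and the second decomposition (\S\ref{sec:second}) are those of Kwan and Wu. The use of a commutator to turn smoothness into decay goes back to Jacquet, Piatetski-Shapiro and Shalika; see \cite[Lemma (4.1.5)]{JPS79} and \cite[\S\S 3, 5]{J09}. At the finite places Wu already uses it to reduce to Tate integrals. The link between Heisenberg groups and theta series is Weil's \cite{We64}, and is familiar from Fourier--Jacobi coefficients \cite{Ik94}. Lemma \ref{lem:Muntz} is an adelic form of M\"untz's formula \cite[\S 2.11]{Ti86}. Our contribution is to apply the commutator argument to the global Fourier coefficient, uniformly in $t$, and to invert the Mellin transform inside the critical strip before integrating over $t$.
\end{remark}

\begin{remark}
The two expansions and the continuation of \eqref{eq:Z} rest on three quoted facts: the rapid decay of cusp forms, Tate's thesis, and the spectral expansion for $\GL_2$. The classical one-variable Rankin--Selberg theory serves only to identify the $L$-functions. All four are also used in \cite{Wu23}, and no result of that paper is used here. In particular we dispense with its generalized Godement sections (\S\S 2--3), its local theory of double zeta integrals (\S\S 4.2--4.3), and the lattice-sum estimates and contour shifts of its \S 5.1. We do not treat its separate local results on weight transforms, nor the non-cuspidal case of \cite{Ya25}.
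\end{remark}

\subsection{Notation and Convention}

\subsubsection{Groups and Measures}

In $\GL_3$ put $a(t)=\diag(t,1,1)$, $n_{ij}(x)=1+xE_{ij}$ and $g^\iota={}^tg^{-1}$. Then
\begin{equation}\label{eq:comm}
n_{21}(x)n_{13}(y)=n_{13}(y)n_{23}(xy)n_{21}(x),\qquad n_{21}(x)a(t)=a(t)n_{21}(xt),
\end{equation}
and the matrix in \eqref{eq:Z} is $a(t)n_{21}(x)$. We write $(g.F)(h)=F(hg)$ and $\langle t\rangle=\max(|t|,|t|^{-1})$. The group of upper unipotent matrices in $\GL_m$ is $\mathbf N_m$. The letter $\Lambda$ denotes completed $L$-functions.

The measure on $\A$ is self-dual for $\psi$, and $\ud^\times x=\prod_v\zeta_v(1)|x_v|_v^{-1}\ud x_v$, with $\zeta_v(1)=1$ for $v\mid\infty$. Thus $C/\R_+$ has volume $\zeta_\F^*$. Write $g\in\GL_2(\A)$ as $t\left(\begin{smallmatrix}y&x\\&1\end{smallmatrix}\right)k$, with $k$ in the standard maximal compact subgroup $\mathbf K$, which has volume $1$. We put $\Ht(g)=|y|$ and $\ud g=(\zeta_\F^*|y|)^{-1}\ud^\times t\ud x\ud^\times y\ud k$, and we drop $\ud^\times t$ on $\PGL_2(\A)$. This is the normalization for which the continuous spectrum has density $\ud\tau/4\pi$.

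\subsubsection{Function Spaces}

For a compact open subgroup $U<\GL_3(\A_\fin)$, the space $V^U$ is a Fr\'echet space for the norms $S_d(F)=\sum_X\|X.F\|_{L^2}$. Here $X$ runs over the monomials of degree at most $d$ in a real basis of $\mathfrak{gl}_3(\F_\infty)$. A seminorm on $V$ is \emph{continuous} if on each $V^U$ it is bounded by a multiple of some $S_d$.

For an open ideal $\ia$ of $\prod_{v<\infty}\mathfrak o_v$ put $\ia^\perp=\{x\in\A_\fin:\psi(x\ia)=1\}$. Let $\Sch_\ia$ be the space of smooth $\ia$-periodic functions $\Phi$ on $\A$, supported in $\F_\infty\times\ia^\perp$, such that $\sup|D\Phi|<\infty$ for every differential operator $D$ on $\F_\infty$ with polynomial coefficients. These seminorms make $\Sch_\ia$ a Fr\'echet space, and $\Sch(\A)=\bigcup_\ia\Sch_\ia$. A \emph{bounded set} in $\Sch(\A)$ is a bounded subset of some $\Sch_\ia$. An \emph{entire family} is a holomorphic map from $\C$ to some $\Sch_\ia$. The same terms apply to $\Sch(\F_v)$. The Fourier transform $\widehat\Phi(x)=\int_\A\Phi(y)\psi(-xy)\ud y$ preserves bounded sets.

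\section{Two Lemmas on Schwartz--Bruhat Functions}

The first lemma produces Schwartz--Bruhat functions, and the second expands their theta series.

\begin{lemma}\label{lem:Heis}
Let $\mathcal L$ be a set of linear forms on $V$, all dominated by one continuous seminorm $p$, such that
\begin{equation}\label{eq:equiv}
\ell\bigl(n_{13}(y)n_{23}(z).F\bigr)=\psi(z)\,\ell(F)\qquad(\ell\in\mathcal L,\ F\in V,\ y,z\in\A).
\end{equation}
Then for each $F\in V$ the functions $\Phi_{\ell,F}(x):=\ell(n_{21}(x).F)$, $\ell\in\mathcal L$, form a bounded set in $\Sch(\A)$.
\end{lemma}

\begin{proof}
By \eqref{eq:comm} and \eqref{eq:equiv},
\begin{equation}\label{eq:Schr}
\Phi_{\ell,\,n_{21}(y).F}(x)=\Phi_{\ell,F}(x+y),\qquad \Phi_{\ell,\,n_{13}(y).F}(x)=\psi(xy)\,\Phi_{\ell,F}(x).
\end{equation}
Fix $U$ and choose $\ia$ with $n_{21}(\ia),n_{13}(\ia)\subset U$. For $F\in V^U$, \eqref{eq:Schr} shows that $\Phi_{\ell,F}$ is $\ia$-periodic and supported in $\F_\infty\times\ia^\perp$. For $x$ in this set the vectors $n_{21}(x).F$ lie in a single $V^{U'}$, because $\ia^\perp/\ia$ is finite. On $V^{U'}$ we have $p\ll S_d$ for some $d$. Since $\Pi$ is unitary and $\mathrm{Ad}\,n_{21}(x)$ is quadratic in $x$, it follows that
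\begin{equation}\label{eq:growth}
|\Phi_{\ell,F}(x)|\le c\,(1+\|x_\infty\|^2)^d\,S_d(F)\qquad(\ell\in\mathcal L,\ F\in V^U,\ x\in\A).
\end{equation}
Here $\|\cdot\|$ is a Euclidean norm on $\F_\infty$, and $c,d$ depend only on $p$ and $U$.

Differentiating \eqref{eq:Schr} in $y\in\F_\infty$ at $y=0$ produces every partial derivative in $x_\infty$, and multiplication by every real linear form in $x_\infty$. Hence for each differential operator $D$ with polynomial coefficients there is an element $X$ of the enveloping algebra, independent of $\ell$, with
$$ (1+\|x_\infty\|^2)^d\,D\Phi_{\ell,F}(x)=\Phi_{\ell,X.F}(x). $$
Now \eqref{eq:growth}, applied to $X.F\in V^U$, gives $\sup|D\Phi_{\ell,F}|\le c\,S_d(X.F)$.
\end{proof}

For $\Phi\in\Sch(\A)$, $\chi\in\X$ and $\Re s>1$ let $\zeta(s,\chi,\Phi)=\int_{\A^\times}\Phi(u)\chi(u)|u|^s\ud^\times u$. Tate \cite{Ta67} continues this integral to $\C$ by the formula
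\begin{equation}\label{eq:Tate}
\zeta(s,\chi,\Phi)=\int_{\substack{u\in\A^\times\\|u|\ge1}}\Bigl(\Phi(u)\chi(u)|u|^s+\widehat\Phi(u)\chi^{-1}(u)|u|^{1-s}\Bigr)\ud^\times u+\delta_{\chi=\one}\,\zeta_\F^*\Bigl(\frac{\widehat\Phi(0)}{s-1}-\frac{\Phi(0)}{s}\Bigr).
\end{equation}
Moreover $\zeta(s,\chi,\Phi)/\Lambda(s,\chi)$ and its local analogues are entire in $s$ and, for each $s$, continuous in $\Phi$ \cite{Ta67,We66}.

\begin{lemma}\label{lem:Muntz}
Let $0<\sigma<1$. For $\Phi\in\Sch(\A)$ and $u\in\A^\times$ we have
$$ \sum_{\beta\in\F}\Phi(\beta u)=\Phi(0)+|u|^{-1}\widehat\Phi(0)+\frac1{\zeta_\F^*}\sum_{\chi\in\X}\int_{\Re s=\sigma}\zeta(s,\chi,\Phi)\,\chi^{-1}(u)|u|^{-s}\frac{\ud s}{2\pi i}. $$
The quantity $\sum_\chi\int_\R|\zeta(\sigma+i\tau,\chi,\Phi)|\ud\tau$ is bounded on bounded sets of $\Phi$.
\end{lemma}

\begin{proof}
Define a smooth function on $C$ by
$$ E_\Phi(u):=\sum_{\beta\ne0}\Phi(\beta u)-|u|^{-1}\widehat\Phi(0)=|u|^{-1}\sum_{\beta\ne0}\widehat\Phi(\beta/u)-\Phi(0), $$
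the equality being Poisson summation. Use the first expression for $|u|\ge1$ and the second for $|u|\le1$. This shows that $|u|^\sigma E_\Phi$ is bounded in $L^1(C)$ when $\Phi$ stays in a bounded set. It also shows that $\int_CE_\Phi(u)\chi(u)|u|^s\ud^\times u$ equals the right side of \eqref{eq:Tate} for $\Re s=\sigma$.

Each $\Sch_\ia$ is fixed pointwise by a compact open subgroup $J<\A_\fin^\times$. So $E_\Phi$ is a function on $C/J$, the product of $\R_+$ with a compact abelian Lie group. The map $\Phi\mapsto E_\Phi$ commutes with dilations, hence with the invariant differential operators on $\F_\infty^\times$. These have polynomial coefficients and so preserve bounded sets. Thus every derivative of $|u|^\sigma E_\Phi$ is bounded in $L^1(C/J)$, and its Fourier transform decays faster than any polynomial, uniformly on bounded sets. Fourier inversion on $C/J$ completes the proof.
\end{proof}

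\section{Double Zeta Integrals}

\subsection{Recollections on Cusp Forms and Rankin--Selberg Integrals}

We quote the rapid decay of smooth cusp forms \cite[Theorem A and \S 2]{MS12}. On a Siegel set write $h=n\diag(t_1,t_2,t_3)k$ with $|t_1|\gg|t_2|\gg|t_3|$. Then for every $N\ge0$ there is a continuous seminorm $p$ on $V$ such that $|F(h)|\le p(F)|t_3/t_1|^N$. In particular $\sup|F|$ is a continuous seminorm. We need the following standard consequence.

\begin{lemma}\label{lem:decay}
For every $N\ge0$ there is a continuous seminorm $p$ on $V$ such that
$$ \bigl|F\bigl(n_{13}(y)n_{23}(z)a(t)\bigr)\bigr|\le p(F)\langle t\rangle^{-N},\qquad \bigl|F\bigl(\diag(g,1)\bigr)\bigr|\le p(F)\bigl(\langle\det g\rangle\Ht(g)\bigr)^{-N} $$
for all $y,z\in\A$, $t\in\A^\times$ and $g\in\GL_2(\A)$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the usual height of adelic row vectors, and put
$$ \mu(h):=\inf_{0\ne\xi\in\F^3}\min\bigl(\|\xi h\|\,|\det h|^{-1/3},\ \|\xi h^\iota\|\,|\det h|^{1/3}\bigr). $$
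On the Siegel set, the first non-zero coordinate of $\xi$ gives $\|\xi h\|\gg|t_3|$, and the last gives $\|\xi h^\iota\|\gg|t_1|^{-1}$. So $\mu(h)\gg|t_3/t_1|$ there. By left $\GL_3(\F)$-invariance, $|F(h)|\ll p(F)\mu(h)^N$ for all $h$.

For $h=n_{13}(y)n_{23}(z)a(t)$ we have $e_3h=e_3$ and $e_2h^\iota=e_2$, so $\mu(h)^3\le\langle t\rangle^{-1}$. For $h=\diag(g,1)$, the choice $\xi=e_3$ gives $\mu(h)^4\le\langle\det g\rangle^{-4/3}$, and $\xi=e_2$ gives $\mu(h)^2\le|\det g|^{1/3}\Ht(g)^{-1}$. So $\mu(h)^6\le(\langle\det g\rangle\Ht(g))^{-1}$.
\end{proof}

For $t\in C$ put
\begin{equation}\label{eq:ell}
\ell_t(F):=\int_{(\F\backslash\A)^2}F\bigl(n_{13}(y)n_{23}(z)a(t)\bigr)\psi(-z)\ud y\ud z=\sum_{\alpha\in\F^\times}W_F(a(\alpha t)).
\end{equation}
The second equality is the Fourier expansion along $n_{12}$, whose constant term vanishes by cuspidality. Let $\chi\in\X$, and let $\varphi$ be a cusp form or a unitary Eisenstein series on $\GL_2(\A)$ attached to a decomposable vector. The Rankin--Selberg integrals for $\GL_3\times\GL_m$, $m=1,2$, are
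$$ \Psi(s,F,\chi)=\int_C\ell_t(F)\chi(t)|t|^{s-1}\ud^\times t,\qquad \Psi(s,F,\varphi)=\int_{\GL_2(\F)\backslash\GL_2(\A)}F(\diag(g,1))\varphi(g)|\det g|^{s-\frac12}\ud g. $$
By Lemma \ref{lem:decay} they are entire in $s$, and continuous in $F$ locally uniformly in $s$.

Let $\rho$ be the representation of $\GL_m(\A)$ to which $\chi$ or $\varphi$ belongs. Let $W'=\prod_vW'_v$ be $\chi$, respectively the $\psi^{-1}$-Whittaker function of $\varphi$. We quote the following from \cite[\S 3]{JS81}, \cite[Theorem (2.7)]{JPS83} and \cite[Theorem 2.1]{J09}. The unfolding requires only $F$ to be cuspidal.

\begin{theorem}\label{thm:RS}
Suppose $W_F=\prod_vW_v$. For $\Re s$ large, $\Psi(s,F,\cdot)$ is the product of the integrals
$$ \Psi_v(s,W_v,W'_v)=\int_{\mathbf N_m(\F_v)\backslash\GL_m(\F_v)}W_v(\diag(g,1_{3-m}))\,W'_v(g)\,|\det g|_v^{s-\frac{3-m}2}\ud g. $$
The quotients $\Psi_v(s,W_v,W'_v)/L(s,\Pi_v\times\rho_v)$ are entire, and almost all of them equal $1$.
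\end{theorem}

\begin{corollary}\label{cor:RS}
For every $F\in V$ the quotient $\Psi(s,F,\cdot)/\Lambda(s,\Pi\times\rho)$ is entire.
\end{corollary}

\begin{proof}
The claim is that certain Taylor coefficients of $\Psi$ vanish at the zeros of $\Lambda$. These coefficients are continuous in $F$, and decomposable vectors span a dense subspace of $V$.
\end{proof}

\subsection{Reduction to a Tate Integral}

Fix $F\in V$ and define
$$ \Phi_t(x):=\ell_t(n_{21}(x).F)\qquad(t\in C,\ x\in\A). $$

\begin{proposition}\label{prop:key}
(1) For every $N$ the set $\{\langle t\rangle^N\Phi_t:t\in C\}$ is bounded in $\Sch(\A)$.

\noindent(2) The integral \eqref{eq:Z} converges absolutely for $\Re s_1>2$ and $\Re s_2>1$.

\noindent(3) The functions $G_s:=\int_C\Phi_t\,\chi_1(t)|t|^{s-1}\ud^\times t$ form an entire family in $\Sch(\A)$, and \eqref{eq:Z} is continued meromorphically to $\C^2$ by
\begin{equation}\label{eq:ZTate}
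\DBZ{s_1}{s_2}{\chi_1}{\chi_2}{W_F}=\zeta(s_2,\chi_2,G_{s_1})=\int_C\zeta(s_2,\chi_2,\Phi_t)\,\chi_1(t)|t|^{s_1-1}\ud^\times t.
\end{equation}
\end{proposition}

\begin{proof}
(1) The forms $\langle t\rangle^N\ell_t$ satisfy \eqref{eq:equiv}, since $a(t)n_{13}(y)n_{23}(z)=n_{13}(ty)n_{23}(z)a(t)$. They are dominated by one continuous seminorm, by Lemma \ref{lem:decay}. Apply Lemma \ref{lem:Heis}.

(2) Put $H(x)=\prod_v\max(1,|x_v|_v)$ for $x\in\A$. We have $W_{n_{12}(u).F}(a(t))=\psi(tu)W_F(a(t))$. Taking $u\in\A_\fin$, we see that for $F\in V^U$ the function $W_F(a(t))$ vanishes unless $t_\fin$ lies in a compact subset of $\A_\fin$ depending only on $U$. Differentiating in $u\in\F_\infty$, we see that its product with any polynomial in $t_\infty$ has the form $W_{X.F}(a(t))$, which is bounded by $\sup|X.F|$. So the forms $F\mapsto H(t)^NW_F(a(t))$, $t\in\A^\times$, are dominated by one continuous seminorm. They satisfy \eqref{eq:equiv}, and Lemma \ref{lem:Heis} gives
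$$ W_F\bigl(a(t)n_{21}(x)\bigr)\ll_{F,N}H(t)^{-N}H(x)^{-N}. $$
This suffices, because $\int_{\A^\times}H(x)^{-N}|x|^c\ud^\times x<\infty$ for $1<c<N-1$.

(3) On bounded sets of $\Sch(\A)$ pointwise convergence implies convergence, so $t\mapsto\Phi_t$ is continuous. By (1) the integral $G_s$ then converges in some $\Sch_\ia$, locally uniformly in $s$, and is entire. In the range of (2), the expansion \eqref{eq:ell} shows that the integral over $t$ in \eqref{eq:Z} equals $G_{s_1}(x)$. This is the first equality in \eqref{eq:ZTate}, and \eqref{eq:Tate} continues it to $\C^2$. The second equality holds because $\zeta(s_2,\chi_2,\cdot)$ is a continuous linear form whenever $s_2$ is not a pole.
\end{proof}

\section{Global Distributions}

Let $\pi$ be either a cuspidal representation of $\GL_2(\A)$ with central character $\omega^{-1}$, or the representation $\pi_{i\tau}(\chi,\omega^{-1}\chi^{-1})$ unitarily induced from $\chi|\cdot|^{i\tau}\otimes\omega^{-1}\chi^{-1}|\cdot|^{-i\tau}$. We abbreviate
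$$ \int\cdots\ud\pi:=\sum_{\pi\text{ cuspidal}}\cdots\ +\ \sum_{\chi\in\X}\int_\R\cdots\frac{\ud\tau}{4\pi}. $$
Let $\Bas(\pi)$ be an orthonormal basis of $\mathbf K$-isotypic decomposable vectors. In the cuspidal case the norm is the Petersson norm, and we put $\varphi_e=e$. In the induced case the norm is that of $L^2(\mathbf K)$, and $\varphi_e$ is the Eisenstein series of the flat section $e$. Let $W_e$ be the $\psi$-Whittaker function of $\varphi_e$, and set
\begin{equation}\label{eq:Thetapi}
\Theta(s_0,F\mid\pi):=\sum_{e\in\Bas(\pi)}\Psi\Bigl(\frac{1-s_0}2,w.F,\overline{\varphi_e}\Bigr)W_e(1),\qquad w:=\begin{pmatrix}&1&\\&&1\\1&&\end{pmatrix}.
\end{equation}
By Lemma \ref{lem:decay}, the integral \eqref{eq:Theta} converges absolutely and is continuous in $F$ for every $s_0\in\C$. Theorem \ref{thm:main} is therefore the case $s_0=0$ of the next result.

\begin{theorem}\label{thm:full}
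(1) For $|\Re s_0|<1/2$ we have, with absolute convergence,
\begin{multline*}
\Theta(s_0,F)=\frac1{\zeta_\F^*}\sum_{\chi\in\X}\int_\R\DBZ{1/2+i\tau}{s_0+1/2-i\tau}{\chi}{\eta\chi^{-1}}{W_F}\frac{\ud\tau}{2\pi}\\
+\frac1{\zeta_\F^*}\Bigl(\Res_{s=s_0+\frac12}-\Res_{s=s_0-\frac12}\Bigr)\DBZ{1/2+s}{s_0+1/2-s}{\eta}{\one}{W_F}.
\end{multline*}

\noindent(2) For every $s_0\in\C$ we have $\Theta(s_0,F)=\int\Theta(s_0,F\mid\pi)\ud\pi$, with absolute convergence.

\noindent(3) The integral $\Psi(s,w.F,\overline{\varphi_e})$ represents $L(s,\Pi\times\widetilde\pi)$, and \eqref{eq:Z} represents $L(s_1,\Pi\times\chi_1)L(s_2,\chi_2)$.
\end{theorem}

\subsection{First Decomposition}

Let $\beta\in\F$. By \eqref{eq:comm},
$$ n_{13}(y)n_{23}(z+\beta y)\,a(t)\,n_{21}(\beta t)=n_{21}(\beta)\,n_{13}(y)n_{23}(z)\,a(t). $$
Since $F$ is left invariant under $n_{21}(\beta)$, this gives
$$ \Phi_t(\beta t)=\int_{(\F\backslash\A)^2}F\bigl(n_{13}(y)n_{23}(z)a(t)\bigr)\psi(-z-\beta y)\ud y\ud z. $$
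These are the Fourier coefficients of a smooth function of $y\in\F\backslash\A$. Their sum is its value at $y=0$:
\begin{equation}\label{eq:theta}
\int_{\F\backslash\A}F\bigl(n_{23}(z)a(t)\bigr)\psi(-z)\ud z=\sum_{\beta\in\F}\Phi_t(\beta t).
\end{equation}

Apply Lemma \ref{lem:Muntz} with $\Phi=\Phi_t$, $u=t$ and $\sigma=\frac12+\Re s_0$. Write the character in that lemma as $\eta\chi^{-1}$ and the variable as $s_0+\frac12-i\tau$. We obtain
\begin{multline*}
\eta(t)|t|^{s_0}\sum_{\beta\in\F}\Phi_t(\beta t)=\Phi_t(0)\,\eta(t)|t|^{s_0}+\widehat{\Phi_t}(0)\,\eta(t)|t|^{s_0-1}\\
+\frac1{\zeta_\F^*}\sum_{\chi\in\X}\int_\R\zeta\bigl(s_0+\tfrac12-i\tau,\eta\chi^{-1},\Phi_t\bigr)\,\chi(t)|t|^{-\frac12+i\tau}\frac{\ud\tau}{2\pi}.
\end{multline*}
By Proposition \ref{prop:key}(1) and the last assertion of Lemma \ref{lem:Muntz}, the right side is $O(\langle t\rangle^{-N})$ for every $N$, even with absolute values inside. So we may integrate over $t\in C$ term by term.

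The left side gives $\Theta(s_0,F)$, by \eqref{eq:theta}. The last term gives the sum over $\chi$ in Theorem \ref{thm:full}(1), by \eqref{eq:ZTate}. The first two terms give $G_{s_0+1}(0)+\widehat{G_{s_0}}(0)$, where $G_s$ is formed with $\chi_1=\eta$. By \eqref{eq:ZTate}, the function whose residues occur in Theorem \ref{thm:full}(1) is $\zeta(s_0+\frac12-s,\one,G_{1/2+s})$. By \eqref{eq:Tate}, its residue is $\zeta_\F^*G_{s_0+1}(0)$ at $s=s_0+\frac12$ and $-\zeta_\F^*\widehat{G_{s_0}}(0)$ at $s=s_0-\frac12$. This proves (1).

\subsection{Second Decomposition}\label{sec:second}

We quote the spectral expansion for $\GL_2$; see \cite{GJ79}, and \cite[Theorem 2.3]{Wu22} for the pointwise form. Let $f$ be a smooth function on $\GL_2(\F)\backslash\GL_2(\A)$ with central character $\omega^{-1}$. Suppose that $f$ and its derivatives are $O(\Ht(g)^{-N})$ for every $N$. Then
$$ f=f_0+\int\sum_{e\in\Bas(\pi)}\langle f,\varphi_e\rangle\,\varphi_e\ud\pi, $$
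absolutely and uniformly on compact sets, where $f_0$ factors through the determinant.

Following Kwan and Wu, take
$$ f(g):=\int_C(w.F)\bigl(\diag(tg,1)\bigr)\,\omega(t)\,|\det(tg)|^{-s_0/2}\ud^\times t. $$
It has central character $\omega^{-1}$, and each derivative of $f$ is given by the same formula with another vector in place of $F$. So Lemma \ref{lem:decay} supplies the required decay. Merging the integrals over $C$ and $\PGL_2$ gives $\langle f,\varphi_e\rangle=\Psi(\frac{1-s_0}2,w.F,\overline{\varphi_e})$.

Put $n(z)=\left(\begin{smallmatrix}1&z\\&1\end{smallmatrix}\right)$. Since $\diag(t,n(z))=w^{-1}\diag(n(z),t)w$, we have
$$ F\bigl(\diag(t,n(z))\bigr)=\omega_\Pi(t)\,(w.F)\bigl(\diag(t^{-1}n(z),1)\bigr). $$
The substitution $t\mapsto t^{-1}$ in \eqref{eq:Theta} now yields $\Theta(s_0,F)=\int_{\F\backslash\A}f(n(z))\psi(-z)\ud z$. Insert the expansion of $f$ into this integral over a compact set. The term $f_0$ contributes $0$ and $\varphi_e$ contributes $W_e(1)$. This proves (2).

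\subsection{Euler Product Factorisation}

The first assertion of (3) is Theorem \ref{thm:RS} together with Corollary \ref{cor:RS}, as $\overline{\varphi_e}$ belongs to $\widetilde\pi$. For the second we use the following observation.
\begin{itemize}
\item[$(*)$] Let $G_s$ be an entire family and $M\not\equiv0$ a meromorphic function. If $G_s(x)/M(s)$ is entire for every $x$, then $G_s/M(s)$ is an entire family.
\end{itemize}
Indeed, at a zero of $M$ of order $k$, the first $k$ Taylor coefficients of $G_s$ vanish at every $x$, and so are zero.

By definition $G_s(x)=\Psi(s,n_{21}(x).F,\chi_1)$. So Corollary \ref{cor:RS} and $(*)$ show that $\phi_s:=G_s/\Lambda(s,\Pi\times\chi_1)$ is an entire family, and \eqref{eq:ZTate} becomes
\begin{equation}\label{eq:factor}
\DBZ{s_1}{s_2}{\chi_1}{\chi_2}{W_F}=\Lambda(s_1,\Pi\times\chi_1)\cdot\zeta(s_2,\chi_2,\phi_{s_1}).
\end{equation}
The quotient $\zeta(s_2,\chi_2,\phi_{s_1})/\Lambda(s_2,\chi_2)$ is entire in each variable, hence entire on $\C^2$ by Hartogs' theorem.

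Now suppose that $W_F=\prod_vW_v$ and that \eqref{eq:factor} is not identically zero. Theorem \ref{thm:RS}, applied to $n_{21}(x).F$, gives
$$ \phi_s(x)=\prod_v\phi_{v,s}(x_v),\qquad \phi_{v,s}(x_v):=\frac{\Psi_v(s,n_{21}(x_v).W_v,\chi_{1,v})}{L(s,\Pi_v\times\chi_{1,v})}. $$
For almost all $v$ the vector $W_v$ is spherical, $\psi_v$ is unramified and $\phi_{v,s}(0)=1$. The local form of \eqref{eq:Schr} then shows that $\phi_{v,s}$ is the characteristic function of $\mathfrak o_v$. For an arbitrary $v$, fix the other coordinates so that $M(s)=\prod_{v'\ne v}\phi_{v',s}(x_{v'})$ is not identically zero. Then $(*)$, applied to $x_v\mapsto\phi_s(x)$, shows that $\phi_{v,s}$ is an entire family in $\Sch(\F_v)$.

Integrating first over $t$, we see that the analogue of \eqref{eq:Z} at $v$ equals $L(s_1,\Pi_v\times\chi_{1,v})$ times the local Tate integral of $\phi_{v,s_1}$. Its quotient by $L(s_1,\Pi_v\times\chi_{1,v})L(s_2,\chi_{2,v})$ is therefore entire, and equals $1$ for almost all $v$. By \eqref{eq:factor}, the product of these quotients is the global one. This completes the proof of Theorems \ref{thm:full} and \ref{thm:main}. \qed

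\begin{remark}
To restate Theorem \ref{thm:main} in terms of local weights, \cite[\S 5.3]{Wu23} uses a functional equation for \eqref{eq:Z}. This too comes from Tate's. Let $w'$ be the permutation matrix of $(2\,3)$, and put $F^*(g)=F(w'g^\iota w')$. Define $W_{F^*}$ and $\Phi_t^*$ from $F^*$ using $\psi^{-1}$. The involution $g\mapsto w'g^\iota w'$ sends $n_{13}(y)n_{23}(z)a(t)n_{21}(x)$ to $n_{23}(-z)a(t^{-1})n_{21}(-y/t)n_{13}(-x)$. So \eqref{eq:theta} and \eqref{eq:Schr} give
$$ \Phi_t^*(x)=\int_{\F\backslash\A}\sum_{\beta\in\F}\Phi_{1/t}\Bigl(\frac{\beta-y}t\Bigr)\psi\Bigl(-x\,\frac{\beta-y}t\Bigr)\ud y=|t|\,\widehat{\Phi_{1/t}}(x). $$
With \eqref{eq:ZTate} and \eqref{eq:Tate} we conclude that
$$ \DBZ{1-s_1}{1-s_2}{\chi_1^{-1}}{\chi_2^{-1}}{W_{F^*}}=\DBZ{s_1}{s_2}{\chi_1}{\chi_2}{W_F}. $$
\end{remark}

\end{document}
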